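\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\curl{\mathrm{curl}\,}

\begin{document}

\title{A short proof of quantitative estimates for SPDEs\\ with transport noise and $L^p$ data on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For initial data in $L^p$, Luo, Xie and Zhao bounded the distance from the stochastic transport equation on $\R^d$ to the heat equation, and from the stochastic 2D Euler equations to the Navier--Stokes equation. We give a short proof of both results, based on a maximal inequality for a single Fourier mode and on the $L^2$-stability of the velocity. The argument also covers a wider range of exponents.
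\end{abstract}

\section{Introduction}

Transport noise can improve the behavior of a PDE, as Flandoli, Gubinelli and Priola \cite{FGP10} showed for linear transport with an irregular drift. A different effect was found by Galeati \cite{Gal}: when the noise moves to small scales at fixed intensity, the stochastic transport equation converges to the heat equation. The corresponding limit from 2D Euler to Navier--Stokes was obtained in \cite{FGL21}, and rates of convergence in \cite{FGL24}. These works treat square integrable solutions on the torus; see \cite{Huang} for manifolds and \cite{LuoTang} for recent results with rough noise.

Luo, Xie and Zhao \cite[Theorems 1.5 and 1.6]{LXZ} established rates on the full space for data in $L^p$, $p<2$. They prove two Hilbert space estimates for the stochastic convolution, and pass to the supremum in time through increment bounds, Kolmogorov's criterion and a Sobolev embedding. For the Euler equations they also need an interpolation inequality mixing homogeneous and inhomogeneous norms, a fractional product estimate, and Sobolev regularity of the Navier--Stokes solution. The latter is derived from heat kernel bounds for operators with singular drift.

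Our purpose is to prove both theorems without these steps. We rely on three observations.
\begin{itemize}
\item Each Fourier mode of the stochastic convolution is an exponentially damped scalar martingale. Its supremum in time can be estimated directly, \emph{before} integrating over frequencies.
\item The $L^p$-bound on solutions holds pathwise. Interpolation with this bound makes a second stochastic estimate unnecessary.
\item Two vorticities are best compared in $\dot H^{-1}$, which is the $L^2$-norm of the difference of velocities. There H\"older's inequality controls the nonlinearity, and no derivative of either vorticity is needed.
\end{itemize}

The ingredients have precedents. The reduction to a stochastic convolution and a pathwise Gronwall argument is due to \cite{FGL24}, where interpolation with the $L^2$-bound is also noted (Remark 1.2). Equations for individual Fourier modes are used in \cite{Gal,GalLuo,LTZ}. Cutting time into short intervals to control a supremum is a standard device, which appears in \cite{LTZ} as well. Lemma \ref{lem:noise} uses the Hausdorff--Young inequality as \cite{LXZ} does, and expresses smallness through the covariance operator as in \cite{FGL22}. The velocity estimate is the classical weak--strong stability argument \cite{Serrin}, in semigroup form \cite{Kato}.

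We use the following notation. Throughout, $d\geq2$ and $T>0$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^d)$, $p'$ for the conjugate exponent, $\cS$ for the Schwartz space, and $\<F,G\>=\int F\cdot G\,\d x$, without complex conjugation. The Fourier transform is
\[
\widehat h(\xi)=\<h,e_\xi\>,\qquad e_\xi(x)=(2\pi)^{-d/2}\e^{-\mathrm{i}x\cdot\xi}.
\]
For $\alpha\geq0$, the space $\dot H^{-\alpha}$ consists of the tempered distributions with $\widehat h\in L^1_{\rm loc}$ and $\|h\|_{\dot H^{-\alpha}}:=\||\xi|^{-\alpha}\widehat h\|_2<\infty$. For $H^{-\alpha}$ the weight is $(1+|\xi|^2)^{-\alpha/2}$. We abbreviate $C([0,T];E)$ to $C_TE$, and subscripts on $\lesssim$ list the parameters of the implicit constant. For $p\in(1,2]$, set
\[
s_p=d\Big(\frac1p-\frac12\Big),\qquad r=\frac p{2-p}\in(1,\infty].
\]

\subsection{Structure of the noise}

The setting is that of \cite{GalLuo,LXZ}. On a filtered probability space $(\Theta,\mathbb F,\bP)$, let $W$ be a Wiener process with covariance $\bE[W(t,x)\otimes W(s,y)]=(t\wedge s)Q(x-y)$.

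\begin{assumption}\label{ass}
There is a nonzero radial function $0\leq g\in L^1\cap L^\infty$ such that
\[
\widehat Q(\xi)=g(\xi)\Big(I_d-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
\]
\end{assumption}

This assumption is in force from now on. It gives $Q(0)=2\kappa I_d$ with $\kappa=c_d\|\widehat Q\|_1$ for a dimensional constant $c_d>0$. Stochastic integrals are defined through the expansion of \cite[Section 2.1]{GalLuo}:
\begin{equation}\label{eq:series}
W(t,x)=\sum_k\sigma_k(x)B^k_t,\qquad \sum_k\sigma_k(x)\otimes\sigma_k(y)=Q(x-y).
\end{equation}
Here the $B^k$ are independent Brownian motions, the $\sigma_k$ are smooth and divergence free, and the second series converges locally uniformly. We write
\[
P_t=\e^{\kappa t\Delta},\qquad \delta=\big(\|\widehat Q\|_r/\|\widehat Q\|_1\big)^{1/2}.
\]
The number $\delta$ is the small parameter. Replacing $Q$ by $Q(\cdot/\ell)$ preserves $\kappa$ and multiplies $\delta$ by $\ell^{d/p'}$.

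\subsection{Stochastic linear transport equations}

In It\^o form, the equation $\d f+\circ\,\d W\cdot\nabla f=0$ is
\begin{equation}\label{eq:STE}
\d f+\d W\cdot\nabla f=\kappa\Delta f\,\d t,\qquad f|_{t=0}=f_0\in L^p.
\end{equation}
A \emph{solution} is an adapted process with weakly continuous paths in $L^p$ such that $\sup_t\|f_t\|_p\leq\|f_0\|_p$ a.s., and such that for each $\phi\in C_c^\infty$, a.s. for all $t$,
\begin{equation}\label{eq:weak}
\<f_t,\phi\>=\<f_0,\phi\>+\kappa\int_0^t\<f_s,\Delta\phi\>\,\d s+\sum_k\int_0^t\<f_s\nabla\phi,\sigma_k\>\,\d B^k_s.
\end{equation}
These are the solutions treated in \cite{LXZ}; see \cite[Theorem 1.3]{GalLuo} for their construction. Let $\bar f_t=P_tf_0$ be the solution of the heat equation. Items (1) and (2) below are \cite[Theorem 1.5]{LXZ}, where the dependence of the constant on $p$ is left implicit.

\begin{theorem}\label{thm:STE}
Let $p\in(1,2]$, $q\geq1$, and let $f$ solve \eqref{eq:STE}. For $\eta\in(0,1)$ and $\alpha\in(s_p,\frac d2+\eta]$,
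\begin{equation}\label{eq:main1}
\Big[\bE\|f-\bar f\|_{C_T\dot H^{-\alpha}}^q\Big]^{1/q}\lesssim_{d,p,\eta,q}\|f_0\|_p\big[(\kappa T)^{\eta/2}\delta\big]^{\gamma},
\qquad \gamma=\frac{\alpha-s_p}{\frac d2+\eta-s_p}.
\end{equation}
Moreover:
\begin{itemize}
\item[\rm(1)] if $\alpha\in(\frac d2,\frac d2+1)$, then
\[
\Big[\bE\|f-\bar f\|_{C_T\dot H^{-\alpha}}^q\Big]^{1/q}\lesssim_{d,\alpha,q,\kappa,T}\|f_0\|_p\|\widehat Q\|_r^{1/2};
\]
\item[\rm(2)] if $\alpha\in(s_p,\frac d2]$ and $0<\varepsilon<\min\{1,\alpha-s_p\}$, then
\[
\Big[\bE\|f-\bar f\|_{C_TH^{-\alpha}}^q\Big]^{1/q}\lesssim_{d,p,\alpha,q,\kappa,T}\|f_0\|_p\|\widehat Q\|_1^{\frac12-\frac{\varepsilon}{d+4\varepsilon-2\alpha}}\|\widehat Q\|_r^{\frac{\varepsilon}{d+4\varepsilon-2\alpha}}.
\]
\end{itemize}
\end{theorem}

\subsection{Stochastic 2D Euler equations}

Now let $d=2$, so that $s_p=\frac2p-1$, and let $K$ be the Biot--Savart kernel. We compare the equations
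\begin{align}
\d\omega+u\cdot\nabla\omega\,\d t+\d W\cdot\nabla\omega&=\kappa\Delta\omega\,\d t,& u&=K*\omega,\label{eq:SEE}\\
\partial_t\bar\omega+\bar u\cdot\nabla\bar\omega&=\kappa\Delta\bar\omega,& \bar u&=K*\bar\omega,\label{eq:NS}
\end{align}
with the same initial datum $\omega_0\in L^p$. A \emph{weak solution} of \eqref{eq:SEE} is defined as above, on some filtered probability space, with the term $\int_0^t\<u_s\omega_s,\nabla\phi\>\,\d s$ added to the right-hand side of \eqref{eq:weak}. In particular $\sup_t\|\omega_t\|_p\leq\|\omega_0\|_p$ a.s., as in \cite{LXZ}. Such solutions are constructed for $p>\frac43$ in \cite[Proposition 4.2]{LXZ}; our estimate applies to any of them, however obtained.

\begin{theorem}\label{thm:SEE}
Let $p\in[\frac43,2)$, $\alpha\in(\frac2p-1,1]$ and $q\geq1$. Let $\omega$ be a weak solution of \eqref{eq:SEE}, and let $\bar\omega$ be the unique solution of \eqref{eq:NS} in $C_TL^p$. For $\eta\in(0,1)$ and $\gamma$ as in \eqref{eq:main1}, there is $C=C(p,\eta,q)$ such that
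\begin{equation}\label{eq:main2}
\Big[\bE\|\omega-\bar\omega\|_{C_T\dot H^{-\alpha}}^q\Big]^{1/q}\leq C\exp\big(C\kappa^{1-p'}T\|\omega_0\|_p^{p'}\big)\|\omega_0\|_p\big[(\kappa T)^{\eta/2}\delta\big]^{\gamma}.
\end{equation}
In particular, for $0<\varepsilon\leq\frac12(\alpha-s_p)$ and $\theta=p'(1-\alpha+\varepsilon)/2$,
\begin{equation}\label{eq:main3}
\Big[\bE\|\omega-\bar\omega\|_{C_T\dot H^{-\alpha}}^q\Big]^{1/q}\leq C_1\|\omega_0\|_p\|\widehat Q\|_1^{\theta/2}\|\widehat Q\|_r^{(1-\theta)/2},
\end{equation}
where $C_1$ depends on $\alpha,p,q,T,\varepsilon,\kappa$ and $\|\omega_0\|_p$.
\end{theorem}

Estimate \eqref{eq:main3} is \cite[Theorem 1.6]{LXZ}, which is stated for $p\in(\sqrt2,2)$, $\alpha\in(2-p,2-\frac2p)$ and $q>p'$. This range is contained in ours, since $2-p>\frac2p-1$. That statement names only $\alpha,p,q,T$ as parameters of $C_1$, but its proof uses $\kappa$-dependent heat estimates and ends with a factor $\exp(C\|\omega_0\|_p^q)$. We read it with these dependences, which \eqref{eq:main2} makes explicit. Remark \ref{rem:constant} shows that a constant depending on the four named parameters alone cannot work.

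Section \ref{sec:prep} recalls standard inequalities and proves two short lemmas. Theorem \ref{thm:STE} is proved in Section \ref{sec:STE}, and Theorem \ref{thm:SEE} in Section \ref{sec:SEE}.

\section{Preparations}\label{sec:prep}

Let $p\in(1,2]$. We use the Hausdorff--Young inequality $\|\widehat h\|_{p'}\lesssim_d\|h\|_p$ and the Sobolev inequality $\|h\|_{\dot H^{-s_p}}\lesssim_{d,p}\|h\|_p$; see \cite[Chapter 1]{BCD}. The latter, with H\"older's inequality in the frequency variable, gives
\begin{equation}\label{eq:interp}
\|h\|_{\dot H^{-\alpha}}\lesssim_{d,p}\|h\|_p^{1-\gamma}\|h\|_{\dot H^{-\beta}}^{\gamma},\qquad s_p<\alpha\leq\beta,\quad\gamma=\frac{\alpha-s_p}{\beta-s_p}.
\end{equation}
Applied to increments, \eqref{eq:interp} shows that a path in $C_T\dot H^{-\beta}$ which is bounded in $L^p$ belongs to $C_T\dot H^{-\alpha}$.

In dimension two, Young's inequality gives
\begin{equation}\label{eq:heat}
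\|\nabla^jP_th\|_{b}\lesssim(\kappa t)^{-\frac j2-\frac1a+\frac1b}\|h\|_a,\qquad j=0,1,\quad 1\leq a\leq b\leq\infty.
\end{equation}
For $h\in L^p(\R^2)$ with $p\in(1,2)$, the Hardy--Littlewood--Sobolev inequality and Plancherel's theorem give
\begin{equation}\label{eq:BS}
\|K*h\|_m\lesssim_p\|h\|_p\quad\text{with }\frac1m=\frac1p-\frac12,\qquad\|K*h\|_2=\|h\|_{\dot H^{-1}}.
\end{equation}

The next lemma is the only information on the noise that our estimates use.

\begin{lemma}\label{lem:noise}
Let $p\in(1,2]$. Then $\sigma_k\in L^{p'}$ for every $k$, and
\[
\sum_k|\<F,\sigma_k\>|^2\lesssim_d\kappa\delta^2\|F\|_p^2,\qquad F\in L^p(\R^d;\mathbb C^d).
\]
\end{lemma}

\begin{proof}
For $F\in C_c^\infty$, by \eqref{eq:series} and H\"older's inequality with $\frac1r+\frac2{p'}=1$,
\[
\sum_k|\<F,\sigma_k\>|^2=\<\overline F,Q*F\>=(2\pi)^{d/2}\int\overline{\widehat F}\cdot\widehat Q\widehat F\,\d\xi\lesssim_d\|\widehat Q\|_r\|\widehat F\|_{p'}^2\lesssim_d\kappa\delta^2\|F\|_p^2.
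\]
Duality gives $\sigma_k\in L^{p'}$, and the bound extends to $F\in L^p$ by density.
\end{proof}

For a continuous complex martingale $M$, let $[M]$ be the sum of the quadratic variations of its real and imaginary parts.

\begin{lemma}\label{lem:scalar}
Let $\lambda>0$ and $A\geq0$ be constants, and suppose that $\d[M]_t\leq\lambda A^2\,\d t$. Then $X_t=\int_0^t\e^{-\lambda(t-s)}\,\d M_s$ satisfies, for $q\geq2$,
\[
\Big[\bE\sup_{t\leq T}|X_t|^q\Big]^{1/q}\lesssim_qA\min\big\{(\lambda T)^{1/2},(\lambda T)^{1/q}\big\}.
\]
\end{lemma}

\begin{proof}
The martingale $Y_t=\e^{\lambda t}X_t$ has $[Y]_t\leq A^2\e^{2\lambda t}\min\{\lambda t,1\}$. If $\lambda T\leq1$, the claim follows from $|X|\leq|Y|$ and the Burkholder--Davis--Gundy inequality. Otherwise, cover $[0,T]$ by at most $2\lambda T$ intervals $I_j=[j/\lambda,(j+1)/\lambda]\cap[0,T]$. The same inequality gives
\[
\bE\sup_{I_j}|X|^q\leq\e^{-qj}\,\bE\sup_{I_j}|Y|^q\lesssim_q\e^{-qj}A^q\e^{q(j+1)}=(\e A)^q,
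\]
and we sum over $j$.
\end{proof}

\section{Quantitative estimates for the transport equation}\label{sec:STE}

\subsection{A maximal estimate for the stochastic convolution}

We construct the stochastic convolution $Z_t=-\int_0^tP_{t-s}\nabla\cdot(f_s\,\d W_s)$ through its Fourier modes.

\begin{proposition}\label{prop:Z}
Let $p\in(1,2]$, and let $f$ be an adapted process with weakly continuous paths in $L^p$ and $\sup_{t\leq T}\|f_t\|_p\leq R$ a.s. There is a process $Z$ such that for each $\phi\in\cS$, a.s. for all $t\leq T$,
\begin{equation}\label{eq:Zweak}
\<Z_t,\phi\>=\kappa\int_0^t\<Z_s,\Delta\phi\>\,\d s+\sum_k\int_0^t\<f_s\nabla\phi,\sigma_k\>\,\d B^k_s.
\end{equation}
For all $\eta\in(0,1)$ and $q\geq1$, its paths lie a.s. in $C_T\dot H^{-d/2-\eta}$, and
\begin{equation}\label{eq:Zbound}
\Big[\bE\|Z\|_{C_T\dot H^{-d/2-\eta}}^q\Big]^{1/q}\lesssim_{d,\eta,q}R\,(\kappa T)^{\eta/2}\delta.
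\end{equation}
\end{proposition}

\begin{proof}
For $\xi\neq0$, put
\[
M_t(\xi)=\sum_k\int_0^t\<f_s\nabla e_\xi,\sigma_k\>\,\d B^k_s,\qquad X_t(\xi)=\int_0^t\e^{-\kappa|\xi|^2(t-s)}\,\d M_s(\xi).
\]
Since $\|f_s\nabla e_\xi\|_p\leq|\xi|R$, Lemma \ref{lem:noise} gives
\begin{equation}\label{eq:bracket}
\d[M(\xi)]_t\lesssim_d\kappa|\xi|^2(R\delta)^2\,\d t.
\end{equation}
By the same lemma and dominated convergence, $\xi\mapsto M(\xi)$ and $\xi\mapsto X(\xi)$ are continuous with values in $L^2(\Theta;C[0,T])$. We may therefore choose jointly measurable versions which are continuous in $t$.

It is enough to treat $q>2/\eta$. Let $X^*(\xi)=\sup_{t\leq T}|X_t(\xi)|$. Minkowski's inequality and Lemma \ref{lem:scalar}, with $\lambda=\kappa|\xi|^2$, yield
\begin{align*}
\bigg\|\int\frac{X^*(\xi)^2}{|\xi|^{d+2\eta}}\,\d\xi\bigg\|_{L^{q/2}(\Theta)}
&\lesssim_{d,q}(R\delta)^2\int\frac{\min\{\kappa T|\xi|^2,(\kappa T|\xi|^2)^{2/q}\}}{|\xi|^{d+2\eta}}\,\d\xi\\
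&=C_{d,\eta,q}\,(R\delta)^2(\kappa T)^\eta.
\end{align*}
The integral converges at the origin because $\eta<1$, and at infinity because $2/q<\eta$. Define $Z$ by $\widehat Z_t=X_t$. Its paths are continuous in $\dot H^{-d/2-\eta}$ by dominated convergence, and \eqref{eq:Zbound} holds.

Finally, write $\phi=\int e_\xi\,\psi(\xi)\,\d\xi$ with $\psi\in\cS$, and integrate the identity
\[
X_t(\xi)=-\kappa|\xi|^2\int_0^tX_s(\xi)\,\d s+M_t(\xi)
\]
against $\psi(\xi)\,\d\xi$. The stochastic Fubini theorem \cite[Theorem 4.33]{DPZ} applies to the last term, by \eqref{eq:bracket} and $\int|\xi||\psi(\xi)|\,\d\xi<\infty$. This gives \eqref{eq:Zweak}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:STE}}

Apply Proposition \ref{prop:Z} with $R=\|f_0\|_p$, and subtract \eqref{eq:Zweak} from \eqref{eq:weak}. The stochastic integrals cancel. Using a countable dense family of test functions, we find that a.s. $f-Z$ is a weakly continuous solution of the heat equation in $\cS'$ with datum $f_0$. Testing against $P_{t-s}\phi$ shows that it equals $\bar f$. Thus
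\[
f-\bar f=Z,\qquad\sup_{t\leq T}\|Z_t\|_p\leq2R\quad\text{a.s.}
\]
Item (1) is now \eqref{eq:Zbound} with $\eta=\alpha-\frac d2$. Estimate \eqref{eq:main1} follows from \eqref{eq:interp} with $\beta=\frac d2+\eta$, Jensen's inequality and \eqref{eq:Zbound}.

For item (2), let $a=\alpha-s_p$ and take $\eta=\min\{a,\frac12\}$. As $\varepsilon<a$ and $\alpha\leq\frac d2$,
\[
\gamma\geq\frac a{2a+\frac d2-\alpha}\geq\frac{\varepsilon}{2\varepsilon+\frac d2-\alpha}=:\gamma_0.
\]
The $H^{-\alpha}$-norm is dominated both by the $\dot H^{-\alpha}$-norm and by a multiple of the $L^p$-norm. Hence the left-hand side in (2) is $\lesssim R\min\{\delta^\gamma,1\}\leq R\delta^{\gamma_0}$. The right-hand side equals $R\|\widehat Q\|_1^{1/2}\delta^{\gamma_0}$, and $\|\widehat Q\|_1=\kappa/c_d$. \qed

\begin{remark}\label{rem:sharp}\rm
For $\alpha\leq\frac d2$, the exponent $\gamma$ in \eqref{eq:main1} tends to $\gamma_*=(\alpha-s_p)p'/d$ as $\eta\to0$, and no exponent above $\gamma_*$ is possible. Indeed, let $0\neq f_0\in C_c^\infty$. Then $f\neq\bar f$ on $[0,T]$ with positive probability. Otherwise the stochastic integral in \eqref{eq:weak} would vanish, forcing $0=\sum_k|\sigma_k\cdot\nabla f_0|^2=2\kappa|\nabla f_0|^2$. For $\ell\leq1$, the process $\ell^{-d/p}f(t/\ell^2,x/\ell)$ solves \eqref{eq:STE} with covariance $Q(\cdot/\ell)$, with the same $\kappa$ and the same initial $L^p$-norm. Its error in \eqref{eq:main1} is at least a positive multiple of $\ell^{\alpha-s_p}=(\ell^{d/p'})^{\gamma_*}$.
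\end{remark}

\section{Quantitative estimates for the Euler equations}\label{sec:SEE}

In this section $d=2$ and $p\in[\frac43,2)$. For a weakly continuous path $\omega:[0,T]\to L^p$, with $u=K*\omega$, set
\[
\cN(\omega)_t=\int_0^tP_{t-s}\nabla\cdot(u_s\omega_s)\,\d s.
\]

\subsection{Stability of the deterministic equation}

We prove one stability estimate in two norms. In $L^p$ it gives the well-posedness of \eqref{eq:NS}, and in $\dot H^{-1}$ it gives Theorem \ref{thm:SEE}.

\begin{lemma}\label{lem:stab}
Let $\omega,\bar\omega$ be weakly continuous paths in $L^p$, both bounded by $R$, and put $\mu=\kappa^{1-p'}TR^{p'}$. Let $E$ be $L^p$ or $\dot H^{-1}$.
\begin{itemize}
\item[\rm(i)] We have $\cN(\omega)\in C_TE$ and $\|\cN(\omega)\|_{C_TL^p}\lesssim_p\mu^{1/p'}R$.
\item[\rm(ii)] If $h:=\omega-\bar\omega+\cN(\omega)-\cN(\bar\omega)$ belongs to $C_TE$, then so does $\omega-\bar\omega$, and
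\[
\|\omega-\bar\omega\|_{C_TE}\leq2\e^{C_p\mu}\|h\|_{C_TE}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $m$ be as in \eqref{eq:BS} and $\frac1b=\frac1m+\frac1p$, so that $1\leq b\leq p$ and $\|u_s\omega_s\|_b\lesssim_pR^2$. By \eqref{eq:heat},
\begin{equation}\label{eq:kernel}
\|P_\tau\nabla\cdot G\|_p\lesssim(\kappa\tau)^{-1/p}\|G\|_b,\qquad\|P_\tau\nabla\cdot G\|_{\dot H^{-1}}\lesssim(\kappa\tau)^{1-2/p}\|G\|_b.
\end{equation}
Both singularities are integrable in $\tau$. Hence $\cN(\omega)$ is the convolution in time of an integrable kernel with a bounded function, so it is continuous in $E$. Integrating the first bound gives the stated estimate.

(ii) By (i), $v:=\omega-\bar\omega\in C_TE$. Let $\bar u=K*\bar\omega$ and $w=u-\bar u=K*v$. We claim that, at each fixed time,
\begin{equation}\label{eq:lip}
\|P_\tau\nabla\cdot(u\omega-\bar u\bar\omega)\|_E\lesssim_pR\,(\kappa\tau)^{-1/p}\|v\|_E.
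\end{equation}
For $E=L^p$ this follows from \eqref{eq:kernel}, since $\|u\omega-\bar u\bar\omega\|_b=\|w\omega+\bar uv\|_b\lesssim_pR\|v\|_p$.

For $E=\dot H^{-1}$ we use the identity
\[
\nabla\cdot(u\omega)=\curl\nabla\cdot(u\otimes u).
\]
It holds for $\omega\in C_c^\infty$ because $\nabla\cdot u=0$, and extends to $\omega\in L^p$ by \eqref{eq:BS} and density. The tensor $F=u\otimes u-\bar u\otimes\bar u=w\otimes u+\bar u\otimes w$ satisfies
\[
\|F\|_p\leq\|w\|_2\big(\|u\|_m+\|\bar u\|_m\big)\lesssim_pR\|v\|_{\dot H^{-1}}.
\]
By \eqref{eq:heat}, $\|P_\tau\curl\nabla\cdot F\|_{\dot H^{-1}}\lesssim\|\nabla P_\tau F\|_2\lesssim(\kappa\tau)^{-1/p}\|F\|_p$, which proves \eqref{eq:lip}.

Consequently, with $L$ a constant multiple of $R\kappa^{-1/p}$,
\[
\|v_t\|_E\leq\|h\|_{C_TE}+L\int_0^t(t-s)^{-1/p}\|v_s\|_E\,\d s.
\]
Choose $\nu=(2L\Gamma(1/p'))^{p'}$, so that $L\int_0^\infty\tau^{-1/p}\e^{-\nu\tau}\,\d\tau=\frac12$ and $\nu T=C_p\mu$. The finite number $S=\sup_{t\leq T}\e^{-\nu t}\|v_t\|_E$ then satisfies $S\leq\|h\|_{C_TE}+S/2$, and (ii) follows.
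\end{proof}

We recall the classical theory for smooth data \cite{BA,GGS}: if $\omega_0\in C_c^\infty$, then \eqref{eq:NS} has a global smooth solution, which lies in $C_TL^p$ and satisfies $\|\bar\omega_t\|_p\leq\|\omega_0\|_p$.

\begin{proposition}\label{prop:NS}
For every $\omega_0\in L^p$, equation \eqref{eq:NS} has a unique solution in $C_TL^p$, and $\|\bar\omega_t\|_p\leq\|\omega_0\|_p$ for all $t\leq T$.
\end{proposition}

\begin{proof}
By Duhamel's formula, \eqref{eq:NS} is equivalent in $C_TL^p$ to
\begin{equation}\label{eq:mildNS}
\bar\omega_t+\cN(\bar\omega)_t=P_t\omega_0.
\end{equation}
Lemma \ref{lem:stab}(ii) with $E=L^p$ gives uniqueness. It also shows that the solutions with data $\omega_0^n\in C_c^\infty$, where $\omega_0^n\to\omega_0$ in $L^p$, form a Cauchy sequence in $C_TL^p$. The limit solves \eqref{eq:mildNS} by \eqref{eq:lip}, and inherits the bound.
\end{proof}

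\subsection{Proof of Theorem \ref{thm:SEE}}

Let $R=\|\omega_0\|_p$, let $\mu$ be as in Lemma \ref{lem:stab}, and take $Z$ from Proposition \ref{prop:Z} with $f=\omega$. As in the linear case, the stochastic integrals cancel in $y=\omega-Z$, so that a.s. $\partial_ty=\kappa\Delta y-\nabla\cdot(u\omega)$ in $\cS'$. Duhamel's formula gives
\begin{equation}\label{eq:mildSEE}
\omega_t+\cN(\omega)_t=P_t\omega_0+Z_t.
\end{equation}
We now argue pathwise, with constants $C$ depending only on $p$.

By \eqref{eq:mildSEE} and Lemma \ref{lem:stab}(i), $\sup_{t\leq T}\|Z_t\|_p\leq C\e^{\mu}R$. Hence \eqref{eq:interp} shows that $Z\in C_T\dot H^{-1}$. Subtracting \eqref{eq:mildNS} from \eqref{eq:mildSEE}, we can apply Lemma \ref{lem:stab}(ii) with $h=Z$ and $E=\dot H^{-1}$. Together with \eqref{eq:interp}, this gives
\[
\|\omega-\bar\omega\|_{C_T\dot H^{-1}}\leq2\e^{C\mu}\|Z\|_{C_T\dot H^{-1}}\leq C\e^{C\mu}R^{1-\gamma_1}\|Z\|_{C_T\dot H^{-1-\eta}}^{\gamma_1},
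\qquad\gamma_1=\frac{1-s_p}{1+\eta-s_p}.
\]
Since $\|\omega_t-\bar\omega_t\|_p\leq2R$, a second use of \eqref{eq:interp}, with $\beta=1$, yields
\[
\|\omega-\bar\omega\|_{C_T\dot H^{-\alpha}}\leq C\e^{C\mu}R^{1-\gamma}\|Z\|_{C_T\dot H^{-1-\eta}}^{\gamma},\qquad\gamma=\gamma_1\,\frac{\alpha-s_p}{1-s_p}.
\]
Taking moments and using Jensen's inequality and \eqref{eq:Zbound}, we obtain \eqref{eq:main2}.

To deduce \eqref{eq:main3}, note that $1-s_p=2/p'<1$, and choose
\[
\eta=\frac2{p'}\cdot\frac{\varepsilon}{\alpha-s_p-\varepsilon}\in(0,1).
\]
Then $\gamma=p'(\alpha-s_p-\varepsilon)/2=1-\theta$, and $\|\widehat Q\|_1^{\theta/2}\|\widehat Q\|_r^{(1-\theta)/2}=(\kappa/c_2)^{1/2}\delta^{\gamma}$. \qed

\begin{remark}\label{rem:constant}\rm
The constant $C_1$ in \eqref{eq:main3} cannot be independent of both $\kappa$ and $\omega_0$. Take a weak solution with $0\neq\omega_0\in C_c^\infty$. As in Remark \ref{rem:sharp}, the left-hand side of \eqref{eq:main3} is positive. The process $\omega(t,x/\ell)$ solves \eqref{eq:SEE} on the same time interval, with covariance $\ell^2Q(\cdot/\ell)$. This dilation multiplies the left-hand side by $\ell^{1+\alpha}$, and the expression following $C_1$ by $\ell^{2+\alpha-\varepsilon}$. Their ratio is unbounded as $\ell\to0$. By contrast, both sides of \eqref{eq:main2} are multiplied by $\ell^{1+\alpha}$.
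\end{remark}

\end{document}
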